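\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\tD}{\widetilde{\mathsf{D}}}
\newcommand{\tE}{\widetilde{\mathsf{E}}}

\title{The degree and genus of space curves inducing Sarkisov links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth space curve whose blowup initiates a Sarkisov link has degree at most $12$, and we find the largest possible genus in each degree. These bounds are sharp and need no assumption on the surfaces containing the curve. For curves on a smooth quartic or on an arbitrary cubic surface, we show that exactly $43$ pairs of genus and degree occur. We construct links for $14$ pairs that cannot occur when the blowup is weak Fano.
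\end{abstract}

\maketitle

\section{Introduction}

By the Sarkisov program \cite{Corti}, every birational map from $\PP^3$ to a Mori fibre space is a composition of elementary links, and the first of them begins with a divisorial extraction. We say that a smooth curve $C\subset\PP^3$ \emph{induces a Sarkisov link} if its blowup $X\to\PP^3$ is such an extraction. We ask which genera $g$ and degrees $d$ are possible.

Blanc and Lamy \cite{BL} settled the case where $X$ is weak Fano. They found $34$ pairs $(g,d)$, all with $d\le11$. In the remaining case the link begins with anti-flips. Zikas \cite{Zik} classified the curves of this kind on a smooth cubic surface. They form six divisor classes, whose pairs $(g,d)$ are among the $34$. Araujo, Paiva and Zikas \cite{APZ} showed that anti-flips do not occur for curves on a smooth quartic of Picard rank $2$. For an arbitrary smooth quartic the known bound is $d<16$; see Takahashi \cite{Tak} and Artebani, Garbagnati and Paiva \cite{AGP}.

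Our results are stated in terms of the following table.
\[
\begin{array}{c|cccccccccccc}
d&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
G(d)&0&0&1&1&2&4&5&7&10&11&14&17\\
g_1(d)&0&0&0&0&0&0&0&0&1&6&12&17\\
g_2(d)&0&0&0&0&0&0&0&0&3&8&13&17
\end{array}
\]
The $34$ pairs of \cite{BL} are those with $\max(0,4d-30)\le g\le G(d)$.

\begin{theorem}\label{main}
Let $C\subset\PP^3$ be any smooth irreducible curve of genus $g$ and degree $d$ that induces a Sarkisov link. Then $d\le12$ and $g\le G(d)$. If $d=12$, then $g=17$.

Conversely, each of the $48$ pairs with $d\le 12$ and $g_1(d)\le g\le G(d)$ is realised by a smooth curve that induces a Sarkisov link.
\end{theorem}

\begin{theorem}\label{quartic}
For a pair $(g,d)$ the following are equivalent.
\begin{enumerate}
\item It is realised by a smooth curve that induces a Sarkisov link and lies on a smooth quartic, or on a surface of degree at most $3$ with arbitrary singularities.
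\item It is one of the $43$ pairs with $d\le12$ and $g_2(d)\le g\le G(d)$.
\end{enumerate}
All $43$ pairs are realised on smooth quartics.
\end{theorem}

Theorem \ref{main} determines all possible genera in every degree other than $9$, $10$ and $11$. It falls short of a complete list by $19$ pairs, which we do not decide: $(0,9)$, the pairs $(g,10)$ with $g\le5$, and the pairs $(g,11)$ with $g\le11$. By Theorem \ref{quartic}, a curve realising one of them would lie on no cubic and on no smooth quartic. Unlike \cite{Zik}, we classify pairs $(g,d)$ rather than divisor classes on a fixed surface.

The paper is organised as follows. In Section \ref{prelim} we measure the effect of the anti-flips on intersection numbers, and estimate it by a tower of blowups. The tower extends the construction of the $(-1,-m)$-flips for $m\le3$ in \cite{Zik}. Section \ref{low} treats curves on cubics and on smooth quartics, and Section \ref{high} treats arbitrary curves of degree at least $12$. In Section \ref{exist} we construct the new links from K3 surfaces with prescribed Picard lattice. This way of producing curves goes back to Mori \cite{Mori}, and was used for weak Fano threefolds in \cite{ACM}.

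\section{Notation \& Conventions}

We work over $\mathbb C$. Throughout, $C\subset\PP^3$ is a smooth irreducible curve of genus $g$ and degree $d$, and $X$ is its blowup. We write $E$ for the exceptional divisor, $H$ for the pullback of a plane, and $A=-K_X=4H-E$. Thus
\[
A^3=62-8d+2g,\qquad A^2H=16-d,\qquad AH^2=4,\qquad \chi(X,A)=\tfrac12A^3+3 .
\]
We keep the letters $A,H$ for strict transforms and for restrictions to surfaces. The discrepancy of a divisor $F$ over $X$ is $a(F,X)$. A \emph{root} is a lattice vector of square $-2$.

\section{Preliminaries}\label{prelim}

\subsection{The anti-flips of a link}
Suppose that $C$ induces a Sarkisov link. Then there is a sequence of anti-flips
\[
X=X_0\dashrightarrow X_1\dashrightarrow\dots\dashrightarrow X_n=Y
\]
of $\QQ$-factorial terminal threefolds, where $Y$ is weak Fano and its anticanonical morphism contracts no divisor \cite[Remark 3.10]{BLZ}. Hence
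\begin{equation}\label{pos}
A_Y^3>0\quad\text{and}\quad A_Y^2\cdot T>0\ \text{ for every effective divisor }T\ne0 \text{ on }Y.
\end{equation}
In particular, $A$ restricts to a big divisor on every prime divisor of $X$.

Let $f_i\colon X_{i-1}\to Z_i$ be the $i$-th small contraction. The curves it contracts are smooth and rational, since $R^1f_{i*}\OO=0$. They satisfy $K\cdot\Gamma=s_iH\cdot\Gamma>0$, where $s_1>\dots>s_n>0$. We put $s_1=0$ if $n=0$. On a common resolution, with maps $p$ to $X_{i-1}$ and $q$ to $X_i$, we have
\[
q^*A=p^*A-N_i,\qquad q^*H=p^*H+N_i/s_i,
\]
where $N_i$ is exceptional with coefficients $a(F,X_{i-1})-a(F,X_i)\ge0$. Define
\[
\mu_i=-N_i^2\cdot p^*H,\quad m_j=\sum_i\mu_is_i^{\,j-2},\quad \delta_i=h^0(R^1f_{i*}\OO(A)),\quad\delta=\sum_i\delta_i .
\]

For $c\gg0$ the class $A+c(A+s_iH)$ is ample on $X_i$. Take two general members of a very ample multiple of it, and divide them by that multiple. Let $\Delta,\Delta'$ be their strict transforms on $X_{i-1}$. Then $-p_*N_i^2$ is the part of the cycle $\Delta\cdot\Delta'$ supported on the contracted curves. So $\mu_i>0$ and $m_{j+1}\le s_1m_j$.

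\begin{lemma}\label{numbers}
We have
\[
A_Y^3=A^3+m_3,\qquad A_Y^2H_Y=16-d-m_2,\qquad A_YH_Y^2=4+m_1,
\]
and $h^0(X,A)=\frac12A^3+3+\delta$.
\end{lemma}

\begin{proof}
The $i$-th step lowers $A^2H$ by $\mu_i$. It preserves every product with a factor $A+s_iH$, because this class comes from $Z_i$. This gives the first three formulas. By relative Kawamata--Viehweg vanishing on $X_i$, the step raises $\chi(A)$ by $\delta_i$. Finally, $\chi(Y,A)=h^0(Y,A)=h^0(X,A)$.
\end{proof}

\subsection{Towers of blowups}\label{towers}
Let $\Gamma_0$ be a smooth rational curve in a smooth threefold $W_0$, with $K\cdot\Gamma_0=k\ge1$. Let $W_{j+1}\to W_j$ be the blowup of $\Gamma_j$, let $F_{j+1}$ be its exceptional divisor, and let $\Gamma_{j+1}\subset F_{j+1}$ be a section of minimal self-intersection. Write the conormal bundle of $\Gamma_j$ as $\OO(a_j)\oplus\OO(b_j)$ with $a_j\le b_j$, and put $k_j=K\cdot\Gamma_j=a_j+b_j-2$. Then $k_{j+1}=k_j-a_j$, and there is an exact sequence
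\begin{equation}\label{ext}
0\to\OO(a_j)\to\OO(a_{j+1})\oplus\OO(b_{j+1})\to\OO(b_j-a_j)\to0 .
\end{equation}
If an effective $\QQ$-divisor $\Delta$ has multiplicity $\nu$ along $\Gamma_j$, then
\begin{equation}\label{mult}
\nu b_j\ge-\Delta\cdot\Gamma_j .
\end{equation}
Indeed, its strict transform meets non-negatively the nef section of $F_{j+1}$ given by the quotient $\OO(b_j)$.

We call $\Gamma_0$ \emph{standard} if $a_0=\dots=a_k=1$. In that case $F_j\cong\FF_{k+1-j}$, and for $j\le k$ the curve $\Gamma_j$ misses the earlier exceptional divisors. So $p\colon W=W_{k+1}\to W_0$ has relative canonical divisor $K_p=\sum jF_j$. This divisor has degree $0$ on the fibres of $F_1,\dots,F_k$, degree $-1$ on those of $F_{k+1}$, and degree $-(k+1)$ on each curve $F_j\cap F_{j+1}$. Therefore
\begin{equation}\label{std}
-p^*K_{W_0}-\tfrac{k}{k+1}K_p\ \text{ is numerically trivial on }F_1,\dots,F_k\text{ and nef on }F_{k+1}.
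\end{equation}

\begin{lemma}\label{first}
Let $\Gamma\subset X$ be contracted by $f_1$, and put $k=K_X\cdot\Gamma$ and $e=H\cdot\Gamma$, so that $s_1=k/e$.
\begin{enumerate}
\item We have $\mu_1\ge k^2e/(k+1)$. In particular, $k\le m_1+m_2$.
\item If $2\le k\le4$, then $\delta_1\ge\binom k2$.
\item If $e=1$, $k\in\{2,3\}$ and $\delta_1=\binom k2$, then $\mu_1=k^2/(k+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Build the tower over $\Gamma_0=\Gamma$. Let $\Delta_j$ be the strict transform on $W_j$ of the divisor $\Delta$ chosen above for $i=1$. Let $\nu_{j+1}$ be its multiplicity along $\Gamma_j$, and put $\kappa_j=-\Delta_j\cdot\Gamma_j$. Then
\[
\kappa_0=k,\qquad\kappa_{j+1}=\kappa_j-\nu_{j+1}a_j,\qquad 1>\nu_1\ge\nu_2\ge\cdots,\qquad\mu_1\ge e\sum\nu_j^2 .
\]
Here $\nu_1=1-a(F_1,X_1)$ is less than $1$ because $X_1$ is terminal. The $\nu_j$ have a common denominator, so they are eventually zero. By \eqref{mult} there is a first index $J$ with $\kappa_J\le0$.

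We claim that $\kappa_j>\nu_{j+1}k_j$ for $j<J$. This holds for $j=0$. If it holds for $j$, then $\kappa_{j+1}>\nu_{j+1}k_{j+1}$. This gives the claim for $j+1<J$ when $k_{j+1}\ge0$, and the claim is trivial when $k_{j+1}<0$.

Now \eqref{mult} gives $b_j>k_j$ and $b_j\ge1$ for $j<J$. Equivalently, $a_j\le1$ and $k_{j+1}\ge-1$. Also $k_J<0$, because $\kappa_J>\nu_Jk_J$, so $J\ge k+1$. For $j\le J$, the sum $a_0+\dots+a_{j-1}=k-k_j$ is at most $\min(j,k+1)$. Summation by parts yields
\begin{equation}\label{sum}
k\le\sum_{j=1}^Ja_{j-1}\nu_j\le\nu_1+\dots+\nu_{k+1}.
\end{equation}
Hence $\sum\nu_j^2\ge k^2/(k+1)$. Finally, $m_1+m_2\ge\mu_1(1+e/k)\ge k$.

(2) For $j\le r=\min(k,3)$, let $\mathcal I_j\subset\OO_X$ be the pushforward of $\OO(-K_{W_j/X})$. On a general slice transverse to $\Gamma$ it has colength $j$. So $(\mathcal I_j/\mathcal I_{j+1})(A)$ is a non-zero subsheaf of $\OO_{\PP^1}(-k_j)$ for $j<r$. Since $k_j\ge k-j\ge 1$, these sheaves have no sections. The fibres of $f_1$ have dimension at most one, so
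\[
\delta_1\ge h^1\big((\OO_X/\mathcal I_r)(A)\big)\ge\sum_{j<r}(k_j-1)\ge\binom k2 .
\]

(3) Equality forces $a_0=1$. It also forces $\Gamma$ to be the only contracted curve. Any other would have $A$-degree at most $-2$, and adding it to the subscheme defined by $\mathcal I_r$ would increase $h^1$.

By \eqref{ext}, induction gives $a_j\ge1$, and hence $a_j=1$, for all $j\le k$. Thus $\Gamma$ is standard. By \eqref{std} and the negativity lemma, $N_1\le\frac k{k+1}K_p$. Then \eqref{sum} forces $\nu_1=\dots=\nu_{k+1}=\frac k{k+1}$. So $N_1=\frac k{k+1}K_p$ and $\mu_1=k^2/(k+1)$.
\end{proof}

\subsection{A criterion for the existence of a link}

\begin{lemma}\label{criterion}
Let $p\colon W\to X$ be a projective birational morphism with $W$ smooth, and let $D$ be a nef and big $\QQ$-divisor on $W$. Suppose that:
\begin{enumerate}
\item $K_W+D\sim_\QQ\sum c_FF$, where $F$ runs over all exceptional prime divisors and every $c_F$ is positive;
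\item $D^2\cdot T>0$ for every non-exceptional prime divisor $T$.
\end{enumerate}
Then $C$ induces a Sarkisov link.
\end{lemma}

\begin{proof}
Choose an effective divisor $\QQ$-linearly equivalent to $D$, with very small multiplicity at every point. Let $\Delta\sim_\QQ A$ be its image on $X$. By (1), the pair $(X,\Delta)$ is terminal. Since $\Delta$ is big, $X$ is of Fano type, hence a Mori dream space \cite[Corollary 1.3.2]{BCHM}. Every small $\QQ$-factorial modification of $X$ is crepant for $K_X+\Delta$, and is therefore terminal.

By (2) and Nakamaye's theorem \cite{Nak}, the augmented base locus of $D$ contains no non-exceptional divisor. So $A$ lies in the interior of the movable cone. The $2$-ray game on $X$ thus passes through terminal threefolds and ends with a $K$-negative contraction.
\end{proof}

\section{Curves on surfaces of low degree}\label{low}

In this section and the next, $C$ induces a Sarkisov link.

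\subsection{Surfaces of degree at most three}

\begin{proposition}\label{cubic}
If $C$ lies on a surface of degree at most $3$, then $d\le9$, and $g\ge6$ if $d=9$. For any $C$ with $d\le12$ we have $g\le G(d)$.
\end{proposition}

\begin{proof}
Suppose that the least degree $t$ of a surface containing $C$ is at most $3$. Then $A-(4-t)H$ is effective, so \eqref{pos} gives $A_Y^3>(4-t)A_Y^2H_Y$. The Hodge inequality $(A_Y^2H_Y)^2\ge A_Y^3\cdot A_YH_Y^2$ then gives $A_Y^2H_Y>(4-t)A_YH_Y^2$. By Lemma \ref{numbers},
\begin{equation}\label{t}
A^3+m_3>(4-t)(16-d-m_2),\qquad m_2+(4-t)m_1<4t-d .
\end{equation}
Thus $d\le3$ if $t=1$, and $d\le7$ if $t=2$. In these cases Castelnuovo's bound gives $g\le G(d)$, unless $(g,d)=(6,7)$. For that pair Lemma \ref{first}(1) gives $n=0$, and \eqref{t} reads $18>18$.

From now on $C$ lies on no quadric. For $d\le6$, Castelnuovo's bound again suffices. For $d\ge7$ we have Halphen's bound $g\le1+d(d-3)/6$ \cite{GP}. It leaves only the pairs $(12,10)$, $(15,11)$, $(18,12)$ and $(19,12)$ to exclude. For these $h^0(\OO_C(3))\le19$, so $t=3$. It remains to prove the first assertion for $t=3$.

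By \eqref{t} and Lemma \ref{first}(1), we have $d\le11$ and $s_1\le11-d$. Hence $m_2+m_3\le(11-d)(12-d)$. For $d=9,10,11$, the first inequality in \eqref{t} now gives $g\ge6,12,16$ respectively. By Halphen's bound, the only case left with $d\ge10$ is $(12,10)$.

Such a curve has $h^0(\mathcal I_C(4))\ge6$. So it is linked, by the cubic and a quartic, to a curve of degree $2$ and arithmetic genus $0$, that is, to a plane conic. Its ideal is therefore generated in degrees at most $4$. Then $A$ is nef, $n=0$, and \eqref{t} reads $6>6$.
\end{proof}

\subsection{Smooth quartic surfaces}

We use two facts about an effective divisor on a smooth quartic.
\begin{enumerate}
\item[(a)] Its moving part, if non-zero, has degree at least $3$, because rational curves do not move on a K3 surface.
\item[(b)] If it is big and has degree at most $5$, its moving part is non-zero. Otherwise its support would be a forest of at most five $(-2)$-curves, and such a forest is negative semi-definite.
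\end{enumerate}

\begin{proposition}\label{smooth}
If $C$ lies on a smooth quartic $S$ and $d\le11$, then $g\ge g_2(d)$.
\end{proposition}

\begin{proof}
Identify $S$ with its strict transform, which belongs to $|A|$. On $S$ we have $A^2=62-8d+2g$ and $AH=16-d$. Write the Zariski decomposition as $A=P+\sum n_\gamma\gamma$; here $P^2>0$. For a $(-2)$-curve $\gamma\subset S$, put $k_\gamma=-A\cdot\gamma$.

Let $\Delta\sim_\QQ A$ be the strict transform on $X$ of a general anticanonical $\QQ$-divisor on $Y$. Since $Y$ is terminal, the multiplicity $\nu_\gamma$ of $\Delta$ along $\gamma$ is less than $1$. The conormal bundle of $\gamma$ in $X$ is an extension of $\OO(2)$ by $\OO(k_\gamma)$. So \eqref{mult} gives $k_\gamma\le1$.

Let $I=\{\gamma_1,\dots,\gamma_j\}$ be the set of components of the negative part with $k_\gamma=1$. For a component $\gamma$, let $c_\gamma$ be the number of curves of $I\setminus\{\gamma\}$ that meet it. We claim that
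\[
k_\gamma+c_\gamma\le1 .
\]
If not, choose $c=2-k_\gamma$ such curves $\gamma'$. By negative definiteness they are disjoint and $c\le3$. Blow them up. The surface $S$ is unchanged and remains anticanonical, and $\gamma$ acquires conormal bundle $\OO(2)^2$. By \eqref{mult}, $2\nu_\gamma\ge k_\gamma+\sum\nu_{\gamma'}$. Blowing up $\gamma$ instead gives $2\nu_{\gamma'}\ge1+\nu_\gamma$. Hence $(4-c)\nu_\gamma\ge4-c$, a contradiction.

In particular the curves of $I$ are disjoint. For $\gamma\in I$, the equation $P\cdot\gamma=0$ says that $2n_\gamma$ is $1$ plus the sum of the neighbouring coefficients. Put $\tau=\sum_{\gamma\notin I}(1-k_\gamma)n_\gamma\ge0$. Using the claim, we get
\[
P^2-A^2=\sum k_\gamma n_\gamma=\frac j2+\sum_{\gamma\notin I}\Big(k_\gamma+\frac{c_\gamma}2\Big)n_\gamma\le\frac{j+\tau}2 .
\]
Also $\sum n_\gamma=P^2-A^2+\tau$. Therefore
\begin{equation}\label{zar}
0<PH<16-d+A^2-\tau,\qquad j>-2A^2-\tau .
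\end{equation}
The first inequality leaves four pairs with $g<g_2(d)$.

To exclude them, put $D_i=2A-\gamma_1-\dots-\gamma_i$ for $i\le j$. This divisor is big, since $n_\gamma\ge\frac12$ for $\gamma\in I$. It satisfies $D_i^2=4A^2+2i$ and $HD_i\le32-2d-i$.

\emph{The pairs $(2,9)$ and $(11,11)$.} Here $\tau<1$, so $j\ge12$ and $j\ge8$ respectively. Then $D_{12}$, respectively $D_8$, has square $0$ and degree at most $2$. It moves by Riemann--Roch, contradicting (a).

\emph{The pair $(12,11)$.} Here $A^2=-2$, so $A$ is effective. Write $A=M+Z$ for its moving and fixed parts. By (a) and (b), $HZ\le2$. Since $A$ is big, $AM\ge1$. Since all $k_\gamma\le1$, we have $AZ\ge-2$. So $A^2\ge-1$, a contradiction.

\emph{The pair $(7,10)$.} Here $\tau<2$ and $j\ge7$. If $j=7$, then $\tau>1$ and $PH<1$. But $D_7$ is an effective root of degree at most $5$. Its moving part $M$ gives $2PH\ge MH\ge3$, a contradiction.

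If $j\ge8$, then $D_8$ moves, and we write $D_8=M+Z$ with $HZ\le1$. As $AD_8=0$, we get $1\le AM=-AZ\le HZ$. So $M$ is a plane cubic with $AM=1$. Its residual line then has $C\cdot(H-M)=-1$, which is impossible.
\end{proof}

\section{Curves of degree at least twelve}\label{high}

In this section $d\ge12$. Then $m_2<4$ by \eqref{pos}, and $C$ lies on no cubic by Proposition \ref{cubic}.

\subsection{A pencil of quartics}

\begin{lemma}\label{pencil}
We have $h^0(X,A)\ge2$, and a general quartic containing $C$ is normal.
\end{lemma}

\begin{proof}
Suppose that $h^0(A)\le1$. By Lemma \ref{numbers} and $A_Y^3>0$,
\begin{equation}\label{m3}
m_3>4+2\delta .
\end{equation}
Hence $s_1>1$. By Lemma \ref{first}(1), $f_1$ contracts a curve with $e=1$ and $k=s_1\in\{2,3,4\}$. As $m_3<4k$, we get $\delta\le2k-3$. Lemma \ref{first} then gives $k\le3$, $\delta=\delta_1=\binom k2$ and $\mu_1=k^2/(k+1)$.

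We claim that $s_2\le k/2$ if $n\ge2$. Let $\gamma\subset X_1$ be contracted by $f_2$. The sheaf $\OO(A)\otimes\OO_\gamma$ modulo torsion has degree at most $A\cdot\gamma$. It has no $H^1$, because $\delta_2=0$. So $K\cdot\gamma\le1$. The curve $\gamma$ is the strict transform of a curve $\gamma_0\subset X$, and
\[
H\cdot\gamma=H\cdot\gamma_0+y,\qquad K\cdot\gamma=K\cdot\gamma_0+ky,\qquad\text{where } y=N_1\cdot\gamma/k\ge0 .
\]
If $H\cdot\gamma_0\ge1$, then $s_2\le1$. Otherwise $\gamma_0$ is a fibre of $E$. Then $ky\le2$ and $s_2=k-1/y\le k/2$. This proves the claim.

It follows that $m_3\le k\mu_1+\frac k2(4-\mu_1)$. This equals $16/3$ for $k=2$ and $75/8$ for $k=3$, contradicting \eqref{m3}.

Now suppose that the general quartic is singular along a curve $L$. Then all of them are singular along $L$. For degree reasons $d=12$, $L$ is a line, and two general quartics meet in $C+4L$. This intersection has no moving part, so $h^0(A)=2$.

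A general plane through $L$ meets $C$ in at most four points off $L$, as these points lie on two conics with no common component. So $K_X\cdot L\ge4$. Lemma \ref{first} forces $K_X\cdot L=s_1=4$ and $\delta\ge6$.

On the blowup of $\PP^3$ along $L$, with exceptional divisor $F$, the curve $C$ has degree $12$ against $H$ and degree $4$ against $H-F$. So does the cycle $(4H-2F)^2$. Hence $C$ is the complete intersection of the strict transforms of the two quartics, and adjunction gives $g=13$. But then $h^0(A)=\delta-1\ge5$, a contradiction.
\end{proof}

Fix a general pencil of quartics containing $C$, and let $S$ be its general member. The base curve is $C+C'$, where $C'=\sum\beta_\Gamma\Gamma$ has degree at most $4$. We call $\beta_\Gamma$ the \emph{weight} of $\Gamma$. A singular point of $S$ is \emph{fixed} if every member of the pencil is singular there, and \emph{moving} otherwise.

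A moving point is singular on only one member. It is therefore a general point of a component $\Gamma$, where the base scheme has equations $y=x^\beta=0$ with $\beta=\beta_\Gamma\ge2$. For a general member, the coefficient of $y$ has simple zeros on $\Gamma$. So the singularity is $zy+x^\beta=0$, of type $\sA_{\beta-1}$.

At a fixed point $p$ the base curve has multiplicity $4$ or $5$, since $C$ is smooth. Thus every member has a double point at $p$, and the tangent cones form a pencil of conics. The general conic has rank at least $2$, so $p$ is of type $\sA_m$.

Blow up $p$. The new base curve is the strict transform of the old one, together with a reduced line $\lambda$ in the exceptional plane exactly when the multiplicity was $5$. If $m\ge3$, the strict transform of $S$ has a singular point $p'$ of type $\sA_{m-2}$ on that plane. The plane contains no multiple base curve, so $p'$ is again fixed.

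In particular, the minimal resolution $\tilde S$ of $S$ is a K3 surface.

\subsection{The residual curve moves}

\begin{lemma}\label{moves}
We have $h^0(S,\OO_S(C'))\ge2$.
\end{lemma}

\begin{proof}
Suppose not. Consider the dual graph of the curves on $\tilde S$ lying over $C'$. If a non-zero effective divisor on these curves has image at most $C'$, it does not move, and so it has negative square. Hence the graph is a forest of $(-2)$-curves, and the components of $C'$ are smooth. Moreover, if affine Dynkin diagrams carry their usual labels, then:
\begin{itemize}
\item[$(*)$] every affine subdiagram contains a component of $C'$ whose label exceeds its weight.
\end{itemize}

Since $C'$ is big on $S$, some connected component $\T$ of the graph is not negative semi-definite. So $\T$ properly contains an affine diagram. We discard the rest of the graph, and the corresponding components of $C'$. The total weight is at most $4$. Each fixed point lies on components of total weight at least $3$.

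\emph{Step 1: reduced components.} Let $\Gamma$ have weight $1$, and call the connected components of $\T\setminus\{\Gamma\}$ its branches. The singular points on $\Gamma$ are fixed, so every branch has positive weight. A branch of weight $1$ contains no exceptional curve, so it is a single vertex. Consequently, if one branch has more than one vertex, there is at most one other branch, and that one is a single vertex.

A vertex with label $2$ in $\tD_r$ therefore cannot have weight $1$. By $(*)$, $\T$ contains no $\tD_r$. So $\T$ is a star with three arms, and it properly contains $\tE_6$, $\tE_7$ or $\tE_8$. In particular it has at least $8$ vertices.

\emph{Step 2: infinitely near points.} Let $p$ be a fixed point with $m\ge3$. The base curve has multiplicity at least $4$ at $p'$. It consists there of at most $C$, $\lambda$, and components of $C'$ with a common tangent at $p$. If $\lambda$ is present, then the weight through $p$ is $4$, so all components are lines. If not, weight at least $3$ passes through $p'$. In both cases a multiple line $L$ passes through $p'$, so $L$ meets an inner curve of the chain over $p$. No other component passes through $p'$, except possibly the conic when $C'$ is $2L$ plus a conic.

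Assume that $C'\ne4L$. Then the multiplicity at $p'$ is at most $5$, and the analysis of fixed points applies again. The next singular point, if there is one, lies on $L$, since the other base curves have total multiplicity at most $3$. It does not lie on $\lambda$, which is transverse to $L$, so the multiplicity is again at most $5$. By induction, all $\lceil m/2\rceil$ singular points equal or infinitely near to $p$ lie on $L$.

If $L$ is double and $C'$ contains no conic, the base curve at $p'$ must be $C+2L+\lambda$. So the weight through $p$ is $4$. The multiplicity at a next point would be at most $3$, so $m\le4$.

\emph{Step 3: $C'$ is not a quadruple line.} If $C'=4L$, then by $(*)$ the affine diagram is $\tE_8$ and $L$ has label $5$ or $6$. So $L$ meets an end of the chain of some $\sA_m$ with $m\ge5$. This cannot happen at a moving point, and by Step 2 it cannot happen at a fixed one.

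\emph{Step 4: $\T$ has at most $8$ vertices.} A line on a normal quartic contains at most three singular points, counting infinitely near ones, because the partial derivatives restrict to cubic forms on it. Each of these points accounts for at most two exceptional curves. There are three cases.

If $C'$ has no multiple line, it is a double conic or it is reduced. A double conic carries only moving nodes, which gives $4$ vertices. A reduced $C'$ carries at most one singular point, with $m\le2$, which gives at most $6$.

If $C'$ has exactly one multiple line $L$, all singular points lie on $L$. So there are at most six exceptional curves. This suffices unless $C'=2L+L_1+L_2$. In that case Step 2 allows at most two fixed points, counting infinitely near ones. Any further point is a moving node, so there are at most five exceptional curves.

If $C'=2L+2L'$, there is at most one fixed point. Each moving point gives one of the three leaves of $\T$. If $m\le2$, there are at most $7$ vertices. If $m\in\{3,4\}$, an end of the chain is a leaf, so there are at most $2+4+2$ vertices.

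\emph{Step 5: conclusion.} Thus $\T$ has $8$ vertices and contains $\tE_6$. Let $\Gamma$ be a component given by $(*)$.

Suppose that $\Gamma$ is the centre. By Step 1 its weight is $2$. A branch of weight $0$ would come from a moving node and would be a single vertex. So all three branches have positive weight, and the total weight is at least $5$, a contradiction.

So $\Gamma$ has label $2$ and weight $1$. By Step 1, its branches are a single vertex of weight $1$ and a branch of weight $2$ with six vertices. The latter consists of two lines or of one double line, together with exceptional curves. It involves at most one fixed point. That point has weight $3$, so $m\le2$ by Step 2. A double line carries at most three singular points in all, and the moving ones are nodes. Hence the branch has at most five vertices, a contradiction.
\end{proof}

\begin{proposition}\label{twelve}
If $d\ge12$, then $(g,d)=(17,12)$.
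\end{proposition}

\begin{proof}
By Lemma \ref{moves}, two general quartics through $C$ meet in a moving curve. It has degree at least $3$, because $\tilde S$ is a K3 surface. On a common resolution, the pullback of $A_Y$ is nef and dominates the moving part of $|A|$. Intersecting with the pullback of $H$ from $X$ gives $A_Y^2H_Y\ge3$, that is, $m_2\le13-d$.

If $d\ge13$, then $X$ is weak Fano, contradicting \cite[Theorem 1.1]{BL}. So $d=12$ and $m_2\le1$. Lemma \ref{first}(1) gives $s_1\le1$. Hence $A^3>-m_3\ge-1$, which means $g\ge17$. Proposition \ref{cubic} gives $g\le17$.
\end{proof}

\section{Existence of the links}\label{exist}

\subsection{The lattices}
We use lattices $\Lambda=\ZZ H\oplus\ZZ C\oplus\Lambda_0$, with $H^2=4$, $HC=d$ and $C^2=2g-2$. The sublattice $\Lambda_0$ is an orthogonal sum of chains of roots of two kinds.
\begin{itemize}
\item A chain $[k]$ is $L,R_1,\dots,R_{k-1}$, with $HL=1$, $CL=4+k$ and $HR_i=CR_i=0$.
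\item A chain $[1,0]$ is $L,L'$, with $HL=HL'=1$, $CL=5$ and $CL'=4$.
\end{itemize}
Put $A=4H-C$. Let $P$ and $\bar H$ be the projections of $A$ and $H$ to $\Lambda_0^\perp\otimes\QQ$. Write $P^2=\alpha$, $PH=h$ and $\bar H^2=4+m$. The table covers the $14$ pairs of Theorem \ref{main} that are not in \cite{BL}. Its last column is explained in Lemma \ref{curve}.
\[
\begin{array}{l|l|c|c|c|l}
(g,d)&\text{chains}&\alpha&m&h&\Theta\\\hline
(4d-31,d),\ 8\le d\le12&[1]&1/2&1/2&31/2-d&36-2d\\
(4d-32,d),\ 8\le d\le10&[1]^5&1/2&5/2&27/2-d&34-2d\\
(3,9)&[1]^7\,[1,0]&1/6&11/2&5/2&14,\,16,\,30\\\hline
(12,11)&[2]&2/3&2/3&11/3&4,\,34\\
(7,10)&[2]\,[1]^3&1/6&13/6&19/6&12,\,36\\
(6,10)&[3]&3/4&3/4&15/4&24,\,66\\
(2,9)&[3]&3/4&3/4&19/4&72\\
(1,9)&[3]\,[1]^3&1/4&9/4&13/4&10,\,70
\end{array}
\]
In every row, $\rho=h^2/\alpha$ satisfies $\rho>2(4+m)$. So $\Lambda$ is even and hyperbolic, of rank at most $11$. It is therefore the Picard lattice of a K3 surface $\tilde S$ \cite[Corollary 2.9 and Remark 2.11]{Mor}. We choose the marking so that $P$ is nef and the roots in the chains are effective.

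\begin{lemma}\label{surface}
The roots in the chains are irreducible curves, and $P$ is positive on every other curve. The system $|H|$ maps $\tilde S$ birationally onto a normal quartic $S$ and contracts exactly the curves $R_i$.
\end{lemma}

\begin{proof}
We show that every root $v\notin\Lambda_0$ with $Pv\ge0$ satisfies $Pv>0$ and $Hv>0$, and that no isotropic vector has $Hv\in\{1,2\}$. The first assertion follows at once, and the second follows from \cite{SD}.

Write $v=xH+yA+z$ with $z\in\Lambda_0$, and assume $Pv\ge0$. Let $-r^2$ be the square of the projection of $v$ to $P^\perp$, with $r\ge0$. Then $r^2\ge x^2(\rho-4-m)$, so $r^2>x^2\rho/2$ if $x\ne0$. The Cauchy--Schwarz inequality in $P^\perp$ gives
\[
Hv\ge\sqrt{\rho(r^2+v^2)}-r\sqrt{\rho-4}.
\]
Suppose that $x\ne0$. If $v$ is a root, then $Pv>0$ because $r^2>2$, and the inequality gives $Hv>0$. If $v$ is isotropic, it gives $Hv>\sqrt2\,|x|$. So $Hv\le2$ forces $Hv=2$ and $x=\pm1$. Then $H-v$ is also isotropic of degree $2$. Its coefficient of $H$ is even, hence zero.

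It remains to treat $x=0$ and $y\ge1$. The Cauchy--Schwarz inequality in $\Lambda_0\otimes\QQ$ gives
\[
Hv\ge yh-\sqrt{m(\alpha y^2-v^2)} .
\]
By the table, the right side is positive for $v^2=-2$ and exceeds $2$ for $v^2=0$, except when $(g,d)=(3,9)$ and $y=1$. In that case $(A+z)^2\le-4$ for every $z\in\Lambda_0$.
\end{proof}

Thus $S$ is smooth in the first three rows. In general, a chain $[k]$ with $k\ge2$ gives a line through exactly one singular point, which is of type $\sA_{k-1}$.

\begin{lemma}\label{curve}
The class $C$ contains a smooth irreducible curve lying in the smooth locus of $S$.
\end{lemma}

\begin{proof}
Put $\mathfrak d=d^2-8(g-1)$. For $v\in\Lambda$ with $e=Hv$ and $c=Cv$, put
\[
\Phi(v)=(2g-2)e^2-2dec+4c^2 .
\]
The projection of $v$ to $\langle H,C\rangle^\perp$ has square $v^2+\Phi(v)/\mathfrak d$. So a root $v=xH+yC+z$ with $z\in\Lambda_0$ satisfies
\begin{equation}\label{theta}
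\Phi(v)=\theta(z),\qquad\text{where }\theta(z)=\Phi(z)+\mathfrak d\,(z^2+2).
\end{equation}
The quadratic form $\theta-2\mathfrak d$ is negative definite, so finding all $z\ne0$ with $\theta(z)>0$ is a finite computation. It is short, because $\Phi(z)$ depends only on the total coefficient in $z$ of the lines of each kind. Up to sign, these vectors are:
\begin{itemize}
\item the roots of $\Lambda_0$ in which a line $L$ has coefficient $1$;
\item for $(12,11)$ and $(6,10)$, the vectors of square $-6$ in which $L$ has coefficient $2$;
\item for $(3,9)$, the sum $\Sigma$ of all nine lines, and $\Sigma+L$ with $L$ in the chain $[1,0]$.
\end{itemize}
Their values of $\theta$ form the column $\Theta$.

Suppose that $C$ is not nef or, when $g=0$, that it is reducible. Then some $(-2)$-curve $v$ has $e\ge1$ and $c\le-1$, with $e\le7$ if $g=0$. In particular $\Phi(v)>0$.

Assume $z=0$. Then $\mathfrak dy=de-4c>0$ and $\mathfrak dx=dc-(2g-2)e<0$; for $g=0$ we use that $c$ is even. Now $-2=xe+yc$ forces $v=C-H$ and $e=1$. This gives $d=5$, a contradiction.

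So $z\ne0$ and $\Phi(v)\in\Theta$. The only solutions $(g,d;e,c)$ are
\[
(1,8;1,-1),\ (0,8;1,-1),\ (0,8;7,-1),\ (7,10;1,-1),\ (6,10;1,-2).
\]
In these cases $(Hz,Cz)=\pm(1,4+k)$, with $k=1,1,1,2,3$ respectively. But the equations
\[
e=4x+dy\pm1,\qquad c=dx+(2g-2)y\pm(4+k)
\]
have no integer solution in any of the five cases.

This proves that $C$ is a smooth rational curve if $g=0$, and that $C$ is nef otherwise. If $g=1$, the class is primitive and so defines an elliptic pencil.

If $g\ge2$, then $|C|$ is base point free unless $C=gF+\Gamma$, with $F$ an elliptic curve, $\Gamma$ a $(-2)$-curve and $F\Gamma=1$ \cite{SD}. Since $HF\ge3$, only $(3,9)$ and $(2,9)$ need attention. For $(3,9)$ we would have $H\Gamma=0$, but $S$ is smooth. For $(2,9)$ we would have $C\Gamma=0$ and $H\Gamma\in\{1,3\}$. Then $\Phi(\Gamma)\in\{2,18\}$, contradicting \eqref{theta}.

So a general member of $|C|$ is smooth and irreducible. It avoids the singular points of $S$ because $CR_i=0$.
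\end{proof}

\subsection{Construction of the links}

\begin{proposition}\label{links}
Each curve of Lemma \ref{curve} induces a Sarkisov link.
\end{proposition}

\begin{proof}
Identify $S$ with its strict transform in $|A|$. We modify $X$ over each chain separately.

\emph{A chain $[k]$.} We claim that $L$ is standard. If $k\ge2$, then near the singular point $S=\{xy=z^k\}$ and $L=\{x=z=0\}$. The map from $\OO_L(-S)=\OO(k)$ to the conormal bundle of $L$ vanishes simply there, and nowhere else. So the conormal bundle is $\OO(1)\oplus\OO(k+1)$. The strict transform of $S$ is anticanonical and contains $\Gamma_1$, with local equation $xy=z^{k-1}$. We are thus in the same situation with $k-1$ in place of $k$.

For $k=1$, the surface is smooth along $L$ and the conormal bundle is $\OO(1)\oplus\OO(2)$. The strict transform of $S$ then misses $\Gamma_1$. This proves the claim.

Take the tower of Section \ref{towers}. The strict transform $S_W$ misses $F_{k+1}$, and the divisor in \eqref{std} is
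\[
D=S_W+\sum_{j=1}^k\frac j{k+1}F_j,\qquad\text{with}\qquad K_W+D\sim_\QQ\sum_{j=1}^{k+1}\frac j{k+1}F_j .
\]

\emph{The chain $[1,0]$.} Here we allow algebraic spaces. A $(-1)$-curve of an exceptional divisor that misses the anticanonical surface $S$ has normal bundle $\OO(-1)^2$, and so it can be flopped.

Blow up $L$ and flop the negative section. This gives $F_1\cong\PP^2$. Now $K\cdot L'=1$. Blow up $L'$, with exceptional divisor $F_2\cong\FF_1$. The surface $F_1$ becomes $\FF_1$, with $S\cap F_1$ as a fibre.

Flop the negative section of $F_2$. This turns $F_2$ into $\PP^2$ and blows up a point of $F_1\cap F_2$ on $F_1$. The fibre of $F_1$ through that point becomes a $(-1)$-curve missing $S$ and $F_2$. Flop it, so that $F_1\cong\FF_2$. On the resulting model put
\[
D=S_W+\tfrac13F_1+\tfrac23F_2,\qquad\text{so that}\qquad K_W+D\sim_\QQ\tfrac13F_1+\tfrac23F_2 .
\]
The divisors $S_W,F_1,F_2$ have degrees $0,-2,1$ on the fibre $L=S_W\cap F_1$. They have degrees $1,1,-2$ on the line $L'=S_W\cap F_2$. Hence $D$ is numerically trivial on $F_2$, and then also on $F_1$.

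\emph{The global model.} Combining these constructions, we get a smooth model $W$ and an effective divisor $D$. It is numerically trivial on each of its components other than $S_W\cong\tilde S$. Its restriction to $S_W$ differs from $A$ by curves of the chains and is orthogonal to them, so it equals $P$. Thus $D$ is nef, and $D^3=D^2\cdot S_W=\alpha>0$.

Let $T\ne S$ be a prime divisor on $X$, with strict transform $T_W$. Then $D^2\cdot T_W=P\cdot T|_{\tilde S}$. If this were zero, Lemma \ref{surface} would show that $T|_{\tilde S}$ is supported on the chains. That is impossible, because $H$ and $A$ are linearly independent modulo $\Lambda_0$.

Pull $D$ back to a smooth projective threefold dominating $W$ and $X$. Lemma \ref{criterion} then applies.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{main} and \ref{quartic}]
The restrictions on $(g,d)$ are Propositions \ref{cubic}, \ref{smooth} and \ref{twelve}. The $34$ pairs with $\max(0,4d-30)\le g\le G(d)$ are realised on smooth quartics by \cite[Theorem 1.1 and Section 2]{BL}. Proposition \ref{links} realises the other $14$ pairs of Theorem \ref{main}. The nine in the first three rows of the table lie on smooth quartics, and they are exactly the remaining pairs of Theorem \ref{quartic}.
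\end{proof}

\end{document}
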